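\documentclass[onecolumn,pra]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tO}{\tilde O}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{FFLO edge states and superconductivity above the bulk FFLO
critical field in mesoscopic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the line of the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO)
instability in a clean two-dimensional (2D) disc with a specular edge in a
tilted magnetic field, starting from the quasiclassical equations. The
existing Ginzburg-Landau solution for the disc never rises above the bulk
FFLO line. We show that it omits an attractive edge energy, produced by the
curvature of the edge and by the perpendicular field $H_z$. Near the
tricritical point we solve the corrected problem exactly, and find that the
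bulk line is exceeded for every radius $R\ge3.6/q_0$, where $q_0$ is the FFLO
wave number. At any nonzero temperature at which the bulk instability has a
single nondegenerate optimal $q_0$, a large disc nucleates an edge state with
spontaneous vorticity close to $q_0R$. We derive its critical field, with an
error estimate, in terms of one temperature-independent scaling function. The
excess over the bulk value varies as $R^{-4/3}$ in a parallel field and grows
as $|H_z|^{4/3}$ at a straight edge. At zero temperature a disc of coherence
length size remains superconducting at least $8\%$ above the bulk FFLO limit.
\end{abstract}

\maketitle

\section{Introduction.}

A magnetic field acting on the electron spins splits the Fermi surface and
competes with singlet pairing. In a clean superconductor below the tricritical
temperature $T^*$, the pairs respond by acquiring a momentum $q_0$, and the
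resulting FFLO state survives beyond the Pauli field $H_p$ \cite{FFLO}. For an
isotropic 2D system its critical field reaches $\sqrt2H_p$ at zero temperature
\cite{bulk}. A small perpendicular field makes the transition line oscillate
\cite{BK}.

The FFLO period is comparable to the coherence length, so the instability is
sensitive to the shape of a mesoscopic sample. Samokhvalov, Mel'nikov and
Buzdin \cite{SMB} studied a disc of radius $R$ using the fourth-order
Ginzburg-Landau (GL) functional of Ref.~\cite{BKach}. They predicted
spontaneous vortex states, large jumps of vorticity, and superconductivity
induced by $H_z$. Their order parameter is a Neumann eigenfunction of the
magnetic Laplacian with an eigenvalue $q^2q_0^2$. The shift of the critical
temperature, in units of the bulk FFLO shift, is then
\begin{equation}\label{old}
\tau=2q^2-q^4\le1 .
\end{equation}
In this theory confinement can at best reproduce the bulk transition.
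Samokhin and Truong \cite{ST} solved the same model at a straight edge and
found a critical temperature independent of $H_z$ in weak fields. Both results
are controlled only near $T^*$. Related work concerns commensuration in small
lattice samples \cite{lattice}, vortex states of finite Fulde-Ferrell
superconductors \cite{PV}, and pairing on a sphere \cite{HC}.

The boundary conditions of the fourth-order theory have proved delicate. Free
boundary conditions give surface states above the bulk transition
\cite{Barkman}, but the answer depends on how the gradient terms are
integrated by parts \cite{faces}. Samoilenka and Babaev \cite{SB} then treated
a flat wall microscopically. They showed that the slowly varying part of the
pair potential obeys the conditions used in Refs.~\cite{SMB,ST}. The
enhancement that remains comes from oscillations on the scale of the Fermi
wavelength $1/k_F$ and vanishes in the quasiclassical limit. To our knowledge,
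neither a curved edge nor an edge in a perpendicular field has been analyzed
at this level.

Here we treat both effects and go beyond the GL region. We find that they
violate the bound (\ref{old}) already in the quasiclassical limit. Our main
result is the law (\ref{main}) for the transition line of a large disc. It
needs no gradient expansion, and temperature enters it only through bulk
quantities. Section II formulates the model. Section III gives the exact
solution near the tricritical point, and Section IV derives the general law.
Section V deals with a small disc at zero temperature, and Section VI collects
the conclusions.

\section{Quasiclassical model for 2D FFLO states in a disc}

Consider a thin clean $s$-wave disc with a circular Fermi surface and a
specular edge, and put $\hbar=k_B=1$. The Zeeman energy is $h$. The
perpendicular field enters through
$$
\mathbf D=\nabla+i\mathbf A,\qquad A_\theta=br/2,\qquad b=2\pi H_z/\phi_0 ,
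$$
where $\phi_0$ is the flux quantum. We take $b\ge0$, since reversing $H_z$
amounts to complex conjugation. The same equations describe a weakly coupled
imbalanced Fermi gas in a slowly rotating circular box trap, with $b=4M\Omega$
for atomic mass $M$ and angular velocity $\Omega$.

Our starting point is the linearized Eilenberger equation \cite{Eil},
$(2\omega_n+2ih+v_F\mathbf n\cdot\mathbf D)f=2\Psi$ for $\omega_n>0$. Here
$\Psi$ is the pair potential and $\mathbf n$ is the direction of motion. The
function $f$ is continuous along specularly reflected trajectories. With this
condition $\hat\nu=-i\,\mathbf n\cdot\mathbf D$ is self-adjoint on functions
of $(\mathbf r,\mathbf n)$, the scalar product including an average over
$\mathbf n$. Summing over the Matsubara frequencies gives the quadratic part
of the free energy, divided by the density of states:
\begin{equation}\label{form}
\langle\Psi,\hat\Lambda\Psi\rangle=\langle\Psi,g(\hat\nu)\Psi\rangle,\qquad
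g(\nu)=\ln\frac{T}{T_0}-\psi\Big(\frac12\Big)+\frac12\sum_\pm\mathrm{Re}\,
\psi\Big(\frac12+i\,\frac{h\pm v_F\nu/2}{2\pi T}\Big).
\end{equation}
Here $\psi$ is the digamma function and $T_0$ is the zero-field critical
temperature. The normal state is unstable when the lowest eigenvalue $\Lambda$
of $\hat\Lambda$ is negative, and we call $\Lambda=0$ the transition line. A
first-order transition could only enlarge the superconducting region.

The integral representation of $\psi$ turns Eq.~(\ref{form}) into the usual
sum over trajectories \cite{LU}:
\begin{equation}\label{traj}
\hat\Lambda=g(0)+\int_0^\infty\rho(t)\,[1-\hat M(t)]\,dt,\qquad
\rho(t)=\frac{\cos(2ht/v_F)}{\xi\sinh(t/\xi)},\qquad \xi=\frac{v_F}{2\pi T}.
\end{equation}
The function $\hat M(t)\Psi$ is the average of
$e^{i\int\mathbf A\cdot d\mathbf l}\,\Psi(\mathbf r_t)$ over the trajectories
of length $t$ that leave a given point, and $\|\hat M(t)\|\le1$. In an
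infinite film with $b=0$, a plane wave of wave number $q$ has the eigenvalue
\begin{equation}\label{G}
G(q)=g(0)+\int_0^\infty\rho(t)\,[1-J_0(qt)]\,dt .
\end{equation}

By the FFLO regime we mean that $G$ has a single global minimum $G_0$, at some
$q_0>0$, with $G''(q_0)>0$. This is the familiar situation on the bulk line
$G_0=0$ for $0<T<T^*$ \cite{bulk}, and we take it as an assumption about the
bulk. In Sections III and IV lengths are measured in units of $1/q_0$, so that
\begin{equation}\label{gam}
G(q)-G_0=\gamma(q^2-1)^2+O(|q^2-1|^3),\qquad \gamma=q_0^2G''(q_0)/8 .
\end{equation}

The vorticity $L$ is conserved. On functions $u(r)e^{iL\theta}$ the operator
$\cH=-\mathbf D^2$ equals $-\partial_r^2-r^{-1}\partial_r+K^2(r)$, where
$K=L/r+br/2$. We denote the curvature of the edge and the pair momentum along
it by
$$
\kappa=1/R,\qquad k=K(R)=(L+\phi_R)/R,
$$
where $\phi_R=bR^2/2$ is the flux through the disc in units of $\phi_0$.

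Let $\Psi_j=u_j(r)e^{iL\theta}/\sqrt{2\pi R}$ be the normalized Neumann
eigenfunctions of $\cH$, with real $u_j$ and eigenvalues $q_j^2$. Put
$a_j=u_j(R)$ and $d_j=q_j^2-1$. Let $v_z$ be the regular radial solution of
$(\cH-z)v_z=0$ with $\partial_rv_z(R)=1$. Green's formula gives
$v_z=\sum_ja_ju_j/(q_j^2-z)$. Hence, for $z=1+i\sqrt E$ with $E>0$,
\begin{equation}\label{Sigma}
\Sigma_L(E)\equiv\sum_j\frac{a_j^2}{d_j^2+E}=\|v_z\|^2
=\frac{\im v_z(R)}{\sqrt E}.
\end{equation}
Radial norms are taken with the weight $r/R$.

\section{FFLO state in a disc near the tricritical point}

Close to $T^*$ we make the standard fourth-order expansion
$g(\nu)\simeq g(0)+\gamma(\frac83\nu^4-4\nu^2)$. The lowest eigenvalue is then
$\Lambda=g(0)-\gamma\tau$, where
\begin{equation}\label{tau}
\tau=\max_{\|\Psi\|=1}\Big(4\|\hat\nu\Psi\|^2-\frac83\|\hat\nu^2\Psi\|^2\Big)
\le\frac32 .
\end{equation}
This is the quantity in Eq.~(\ref{old}), and $\tau=1$ in the bulk. The last
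norm is finite only if $\mathbf n\cdot\mathbf D\Psi$ is continuous at a
reflection, which requires $\partial_r\Psi(R)=0$.

Clearly $\|\hat\nu\Psi\|^2=\frac12\|\mathbf D\Psi\|^2$. The fourth-order term
needs more care. With $D_\pm=D_x\pm iD_y$, the average over $\mathbf n$ gives
$$
\|\hat\nu^2\Psi\|^2=\tfrac14\|\cH\Psi\|^2
+\tfrac1{16}\big(\|D_+^2\Psi\|^2+\|D_-^2\Psi\|^2\big).
$$
We have $D_\pm(ue^{iL\theta})=(u'\mp Ku)e^{i(L\pm1)\theta}$ and $(rK)'=br$.
One integration by parts shows that any function $\chi$ of definite vorticity,
with edge momentum $k_\chi$, satisfies
\begin{equation}\label{id}
\|D_+\chi\|^2-\|D_-\chi\|^2=2b\|\chi\|^2-2k_\chi\oint|\chi|^2dl .
\end{equation}
Apply this to $\chi=\Psi$ and to $\chi=D_\pm\Psi$. For the latter,
$k_\chi=k\pm\kappa$ and $|\chi|=|k\Psi|$ at the edge. Using
$D_\mp D_\pm=-\cH\mp b$, we obtain the exact identity
\begin{equation}\label{fourth}
\frac83\|\hat\nu^2\Psi\|^2=\|\cH\Psi\|^2+b^2\|\Psi\|^2-W_L\oint|\Psi|^2dl,
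\qquad W_L=\frac23\,k\,(\kappa k+b).
\end{equation}

The $b^2$ term is known from the bulk theory \cite{HM}. For $b=0$ the edge
term is a case of Reilly's formula \cite{Reilly}. It settles the ambiguity
noted in Ref.~\cite{faces}: the quasiclassical theory selects the combination
$\frac13|\nabla^2\Psi|^2+\frac23\sum|\partial_i\partial_j\Psi|^2$. Variation
of Eq.~(\ref{tau}) now yields the boundary conditions
\begin{equation}\label{bc}
\partial_r\Psi=0,\qquad \partial_r\mathbf D^2\Psi=-W_L\Psi\qquad(r=R).
\end{equation}
The solutions of Refs.~\cite{SMB,ST} correspond to dropping $W_L$ and $b^2$.

\subsection{Disc in a parallel magnetic field.}

For $b=0$ we have $W_L=2L^2/3R^3$, so the edge attracts every state with
$L\ne0$. Take the trial function $J_L(z_Lr/R)e^{iL\theta}$, where $z_L$ is the
first positive zero of $J_L'$. Its normalized edge weight is
$2z_L^2/[R(z_L^2-L^2)]$, and Eqs.~(\ref{tau}) and (\ref{fourth}) give
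\begin{equation}\label{trial}
\tau\ge1+\frac{\delta_L^2-(R^2-z_L^2)^2}{R^4},\qquad
\delta_L^2=\frac{4L^2z_L^2}{3(z_L^2-L^2)} .
\end{equation}
For $L=1$ and $z_1=1.8412$ the right-hand side is $6.780/R^2-9.601/R^4$. It is
positive for $R>1.20$, whereas Eq.~(\ref{old}) requires $R>1.30$. At $R=1.68$
it gives $\tau>1.19$.

The bulk value is exceeded whenever $|R^2-z_L^2|<\delta_L$. For $L=3,4,5$
these windows of $R^2$ are $(12.70,22.60)$, $(21.27,35.29)$ and
$(31.95,50.37)$, and they overlap. The Rayleigh quotient shows that
$z_L^2/L^2$ decreases with $L$, and $z_5^2/25<7/4$. For $L\ge5$ we therefore
have
$$
z_{L+1}^2-z_L^2<\tfrac74(2L+1),\qquad
\delta_L>\tfrac{2\sqrt7}{3}L>\tfrac74L ,
$$
so all subsequent windows overlap too. Thus
\begin{equation}\label{allR}
\tau>1\quad\text{for every disc with }q_0R\ge3.6 .
\end{equation}

\subsection{Disc in a tilted magnetic field. Exact transition line.}

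Put $\tau_L=1-b^2+E$. By Eq.~(\ref{fourth}), $-E$ is the minimum of
$\sum_jd_j^2|c_j|^2-W_L|\sum_ja_jc_j|^2$ over normalized
$\Psi=\sum_jc_j\Psi_j$. This is a diagonal form with a perturbation of rank
one, and its secular equation is
\begin{equation}\label{exact}
W_L\Sigma_L(E)=1,\qquad
\Sigma_L(E)=\frac{m_L(1+i\sqrt E)-m_L(1-i\sqrt E)}{2i\sqrt E}.
\end{equation}
The second expression also applies to $E<0$. Here $m_L(z)=u(R)/u'(R)$, where
$u=J_L(\sqrt z\,r)$ for $b=0$ and otherwise
$$
u=r^{|L|}e^{-br^2/4}\,
{}_1F_1\Big(\frac{|L|+L+1}{2}-\frac{z}{2b},\,|L|+1,\,\frac{br^2}{2}\Big).
$$
The value $\tau_L$ is given by the largest root. The exceptions are $W_L=0$,
and $W_L<0$ with two equal lowest $d_j^2$, in which cases $E=-\min_jd_j^2$.
The transition line, including its Little-Parks oscillations, is
$\tau=\max_L\tau_L$.

\section{FFLO edge state in a large disc at arbitrary temperature}

We now return to the full operator (\ref{traj}). Fix $T>0$ and $h$ in the FFLO
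regime, and let
$$
\epsilon=\kappa+b\to0
$$
with an arbitrary ratio $b/\kappa$. We shall see that the binding energy is of
order $\epsilon^{4/3}$, so errors must be controlled beyond this order. Put
$\ell=\ln^2\epsilon$, and write $\tO(\epsilon^p)$ for a quantity bounded by
$\epsilon^p$ times a power of $\ell$. All bounds, and the positive constants
$C$ and $c$, are uniform in $L$ and $b/\kappa$, and locally uniform in $T$
and $h$.

\subsection{Short-wavelength modes.}

Let $\Psi$ be a normalized combination of modes with $q_j>Q\ge2$, and put
$\Phi=\cH^{-1}\Psi$. Then $\|\Phi\|\le Q^{-2}$,
$\|\mathbf D\Phi\|^2\le Q^{-2}$ and $\langle\Psi,\hat\nu^2\Phi\rangle=1/2$.
Equation (\ref{id}) gives
$|k|\oint|\Phi|^2dl\le b\|\Phi\|^2+\|\mathbf D\Phi\|^2\le1$. The identity
(\ref{fourth}), which involves no approximation, then gives
$\|\hat\nu^2\Phi\|\le1$.

Let $\Pi$ be the spectral projector of $\hat\nu$ onto $|\nu|>Q/2$. Splitting
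the scalar product with $\Pi$, we find
$\frac12\le\frac14Q^2\|\Phi\|+\|\Pi\Psi\|$, so $\|\Pi\Psi\|\ge\frac14$. Hence
\begin{equation}\label{high}
\langle\Psi,\hat\Lambda\Psi\rangle\ge\tfrac{15}{16}\min_\nu g
+\tfrac1{16}\min_{|\nu|\ge Q/2}g\ge G_0+1 ,
\end{equation}
provided $Q$ is large enough, because $g\to\infty$ at large $|\nu|$. We fix
such a $Q$, independent of $\epsilon$, and call the modes with $q_j\le Q$
long.

The one-dimensional Sobolev inequality gives
$|u(r)|^2\le C(\|u\|^2+\|u'\|^2)$ for $R/2\le r\le R$. Optimizing over
combinations of modes, we get
\begin{equation}\label{sob}
\sum_{q_j\le Q}u_j^2(r)\le C\quad(R/2\le r\le R),\qquad
\sum_j\frac{a_j^2}{1+q_j^2}\le C .
\end{equation}

\subsection{Contribution of the reflected trajectories.}

Each mode continues to $r>R$ as a solution of
$-\mathbf D^2\Psi_j=q_j^2\Psi_j$. Let $\hat M_0(t)$ be the average in which
the trajectories pass straight through the edge and sample this continuation.
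In the symmetric gauge centered at the starting point, it is an ordinary
average over a circle. Therefore $\hat M_0(t)\Psi_j=Y(t)\Psi_j$, where $Y$ is
the regular solution of
$$
Y''+Y'/t+(q_j^2-b^2t^2/4)Y=0,\qquad Y(0)=1 .
$$
For $t\le\ell$ this gives $Y=J_0(q_jt)+O(b^2t^4)$. Lengths $t>\ell$ contribute
only $O(e^{-c\ell})$ to Eqs.~(\ref{traj}) and (\ref{G}). On the long modes we
thus have
\begin{equation}\label{diff}
\hat\Lambda-G(\sqrt\cH)=-\int_0^\ell\rho(t)\,[\hat M(t)-\hat M_0(t)]\,dt
+\tO(\epsilon^2).
\end{equation}

Only trajectories that meet the edge contribute to this integral. They stay in
the layer $|x|\le\ell$, where $x=R-r$. There $u_j=a_jU_j(x)$, with
\begin{equation}\label{U}
U_j''-\frac{\kappa}{1-\kappa x}U_j'=(K^2-q_j^2)U_j,\qquad
U_j(0)=1,\quad U_j'(0)=0,\qquad \frac{dK}{dx}=\frac Kr-b .
\end{equation}

Consider first the evanescent modes, for which
$P^2=k^2-q_j^2>\epsilon^{1/2}$. For $|x|\le x_1=\epsilon^{-1/3}$ we have
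$|K^2-k^2|\le C\epsilon^{2/3}(1+k^2)\le P^2/2$. Comparison with equations of
constant coefficients gives $U_j(x_1)\ge\cosh(Px_1/\sqrt2)$, and
$|U_j|\le e^{2P\ell}$ in the layer. In the layer, then, $|u_j|$ is at most
$\exp(-c\epsilon^{-1/12})$ times its value at depth $x_1$. By Eq.~(\ref{sob})
the total contribution of these modes to the integral is smaller than any
power of $\epsilon$. If $|k|>Q+1$, all long modes are evanescent, and the
integral can be dropped.

For the remaining modes $k$ is bounded and
$-\epsilon^{1/2}\le q_j^2-k^2\le Q^2$. Iteration of Eq.~(\ref{U}) in the layer
expands $U_j$ in $\kappa$ and $b$ about $\cos(x\sqrt{q_j^2-k^2})$. The
coefficients, and their derivatives with respect to $x$, $k$ and $q_j^2$, are
bounded by powers of $\ell$. The remainder after the first order is
$\tO(\epsilon^2)$.

Label a trajectory by its first point of impact, its angle
$\varphi\in(0,\pi)$ with the tangent, and the length $t-s$ traveled before
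the impact. The phase-space measure is $\sin\varphi\,dl\,d\varphi\,ds/2\pi$.
A second reflection requires $2R\sin\varphi<\ell$. Such grazing trajectories
have measure $t\,\tO(\epsilon^2)$ per unit length of the edge.

On the straight line through the point of impact, at signed distance $s$, the
depth and the gauge-invariant phase $\Theta=\int Kr\,d\theta$ are
\begin{align}
x(s)&=-s\sin\varphi-\tfrac12\kappa s^2\cos^2\varphi+\tO(\epsilon^2),
\nonumber\\
\Theta(s)&=ks\cos\varphi-\tfrac12(2k\kappa-b)s^2\sin\varphi\cos\varphi
+\tO(\epsilon^2).\label{geom}
\end{align}
Here we used $r^2d\theta/ds=R\cos\varphi$. Put
$\psi_j(s)=U_j(x(s))e^{i\Theta(s)}$. The reflected ray is the mirror image of
the incoming ray in the radius through the point of impact. It therefore
carries the amplitude $\psi_j^*(-s)$ in place of $\psi_j(s)$, and
\begin{equation}\label{matrix}
\langle\Psi_i,(\hat M-\hat M_0)\Psi_j\rangle=a_ia_j\Big\{
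\int_0^\pi\frac{\sin\varphi\,d\varphi}{2\pi}\int_0^tds\,
\psi_i^*(s-t)\big[\psi_j^*(-s)-\psi_j(s)\big]+t\,\tO(\epsilon^2)\Big\}.
\end{equation}

The square bracket vanishes at $\kappa=b=0$, so it is $\tO(\epsilon)$. For a
normalized combination $\Psi=\sum c_j\Psi_j$ of long modes,
$\sum|c_ja_j|\le C$ by Eq.~(\ref{sob}). Hence
$\|(\hat M-\hat M_0)\Psi\|=\sqrt t\,\tO(\epsilon)$, grazing trajectories
included. By Eq.~(\ref{diff}), the coupling between long and short modes has
norm $\tO(\epsilon)$. In view of the gap (\ref{high}), eliminating the short
modes shifts the levels below $G_0$ by only $\tO(\epsilon^2)$.

We now evaluate Eq.~(\ref{matrix}) at $q_i=q_j=1$ and $k=\sigma=\pm1$. At
this point Eq.~(\ref{U}) gives $U=1+F_\sigma x^3/6+\tO(\epsilon^2)$, with
$F_\sigma=2(\kappa-\sigma b)$. To first order the square bracket is
$$
e^{i\sigma s\cos\varphi}\Big[\tfrac13F_\sigma s^3\sin^3\varphi
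+i(2\sigma\kappa-b)s^2\sin\varphi\cos\varphi\Big].
$$
The angular integrals are
$$
\int_0^\pi e^{i\sigma t\cos\varphi}\sin^4\varphi\,d\varphi
=\frac{3\pi J_2(t)}{t^2},\qquad
\int_0^\pi ie^{i\sigma t\cos\varphi}\sin^2\varphi\cos\varphi\,d\varphi
=-\frac{\sigma\pi J_2(t)}{t}.
$$
The expression in braces in Eq.~(\ref{matrix}) becomes
\begin{equation}\label{J2}
\frac{t^2J_2(t)}{2}\Big[\frac{\kappa-\sigma b}{2}
-\frac{2\kappa-\sigma b}{3}\Big]=-\frac{\kappa+\sigma b}{12}\,t^2J_2(t).
\end{equation}
As a check, its $t^4$ term agrees with the edge term of Eq.~(\ref{fourth}).

The key observation is that
$t^2J_2(qt)=(\partial_q^2-q^{-1}\partial_q)J_0(qt)$. Since $G'(1)=0$,
Eq.~(\ref{G}) gives
$$
\int_0^\infty\rho(t)\,t^2J_2(t)\,dt=-G''(1)=-8\gamma .
$$
The edge energy is thus proportional to the bulk stiffness $\gamma$, whatever
the temperature. Put $\mu=k^2-1$ and $\sigma=\mathrm{sgn}\,k$, with either
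sign at $k=0$. The bounds on the derivatives of the first-order coefficients
extend the result to all the nonevanescent long modes:
\begin{align}
\hat\Lambda_{ij}&=\big[G(q_j)+\tO(\epsilon^2)\big]\delta_{ij}
-\gamma W_\sigma a_ia_j
+a_ia_j\big(|d_i|+|d_j|+|\mu|+\epsilon\big)\tO(\epsilon),\label{rank}\\
W_\sigma&=\tfrac23(\kappa+\sigma b).\nonumber
\end{align}

\subsection{Equation for the transition line.}

It remains to solve this nearly rank-one problem for $|k|\le Q+1$. We use one
estimate repeatedly. If a trial function $\tilde v$ has
$\partial_r\tilde v(R)=1$, then $v_z-\tilde v$ obeys the Neumann condition,
so
\begin{equation}\label{res}
\|v_z-\tilde v\|\le\|(\cH-z)\tilde v\|/\sqrt E,\qquad z=1+i\sqrt E .
\end{equation}

First take $E=\epsilon^{4/3}$ and $\lambda=(\mu-i\sqrt E)^{1/2}$, with
$\mathrm{Re}\,\lambda>0$. Choose $\tilde v=e^{-\lambda x}/\lambda$, cut off
smoothly on the scale $x_0=(|\lambda|/\epsilon)^{1/2}$. Since
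$\epsilon^{1/3}\le|\lambda|\le C$,
$$
|(\cH-z)\tilde v|\le\frac{C}{|\lambda|}\Big(\frac{|\lambda|}{x_0}
+\frac1{x_0^2}+\epsilon x_0+\epsilon|\lambda|\Big)
\le C\sqrt{\epsilon/|\lambda|}
$$
on an interval of length $O(x_0)$. Equations (\ref{Sigma}) and (\ref{res})
then give
\begin{equation}\label{apriori}
\epsilon\,\Sigma_L(E)\le C\big(1+|\mu|\epsilon^{-2/3}\big)^{-1/4}.
\end{equation}
From the sum in Eq.~(\ref{Sigma}), the same bound holds whenever
$E/\epsilon^{4/3}$ lies between two fixed positive numbers. We consider only
such $E$ below.

Define the positive form
$$
\mathcal A=\sum_{q_j\le Q}\big[G(q_j)-G_0+\gamma E\big]|c_j|^2
\ge c\sum_{q_j\le Q}(d_j^2+E)|c_j|^2 .
$$
The Cauchy-Schwarz inequality gives
$(\sum|a_jc_j|)^2\le C\Sigma_L\mathcal A$ and
$(\sum|a_jd_jc_j|)^2\le C\mathcal A$. Together with Eq.~(\ref{apriori}), this
bounds all the errors in Eq.~(\ref{rank}), and the effect of the short modes,
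by $\delta\mathcal A$, where
$$
\delta=\tO(\epsilon^{1/2})+|\mu|^{3/4}\,\tO(\epsilon^{1/6}).
$$

The maximum of $\gamma|\sum a_jc_j|^2/\mathcal A$ equals
$\sum_{q_j\le Q}\gamma a_j^2/[G(q_j)-G_0+\gamma E]$. By Eqs.~(\ref{gam}) and
(\ref{sob}), it differs from $\Sigma_L$ by at most
$$
C+C\sum_{q_j\le Q}\frac{a_j^2}{(d_j^2+E)^{1/2}}
\le C+C\Sigma_L^{1/2}\le C\epsilon^{-1/2}.
$$
We arrive at a two-sided criterion. There is a level of vorticity $L$ below
$G_0-\gamma E$ if $W_\sigma\Sigma_L(E)>1+C\delta$, and there is none if
$W_\sigma\Sigma_L(E)<1-C\delta$.

By Eq.~(\ref{apriori}), such a level requires $|\mu|\le C\epsilon^{2/3}$, and
then $\delta=\tO(\epsilon^{1/2})$. In this range
$K^2-1=\mu+F_\sigma x+O(\epsilon^{5/3}x+\epsilon^2x^2)$. Let $v_A$ be the
decaying solution of
\begin{equation}\label{airy}
\big(-\partial_x^2+Fx+\mu-i\sqrt E\big)v_A=0,\qquad v_A'(0)=-1,\qquad x>0 ,
\end{equation}
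with $F=F_\sigma$. It is an Airy function, or an exponential if $F=0$. In the
variable $X=\epsilon^{1/3}x$ it decays at least as fast as $e^{-c\sqrt X}$,
for either sign of $F$. Cut it off at $x=\epsilon^{-1/2}$ and use it in
Eq.~(\ref{res}). The terms neglected in $\cH$ are of order $\epsilon^{4/3}$,
while $\sqrt E\sim\epsilon^{2/3}$. Therefore
$$
\Sigma_L=\Sigma_A\,[1+O(\epsilon^{2/3})],\qquad
\Sigma_A(\mu,E)=\frac{\im v_A(0)}{\sqrt E}
=\int\frac{d\varrho_F(p)}{(p+\mu)^2+E},
$$
where $\varrho_F$ is the spectral measure of $-\partial_x^2+Fx$ at its Neumann
end.

For $W>0$ define $E(F,W)$ by
\begin{equation}\label{Edef}
W\max_\mu\Sigma_A(\mu,E)=1 ,
\end{equation}
and put $E(F,W)=0$ for $W\le0$. The maximum decreases strictly from infinity
to zero as $E$ grows, so the root is positive and unique. It is homogeneous of
degree $4/3$ in $(F,W)$. It is also continuous, by the analog of
Eq.~(\ref{res}) for $v_A$. In particular $E(F_+,W_+)/\epsilon^{4/3}$ lies
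between two positive constants, as we assumed.

The allowed values of $\mu$ are spaced by $O(\epsilon)$, which changes the
maximum in Eq.~(\ref{Edef}) by a relative amount $O(\epsilon^{1/3})$. On the
compact range of scaled parameters involved,
$E\,\partial_E\ln\Sigma_A\le-c$. The criterion therefore fixes the binding
energy with relative error $O(\epsilon^{1/3})$, and we obtain our main result:
\begin{equation}\label{main}
\Lambda=G_0-\frac{q_0^2G''(q_0)}{8}\,\cE(\kappa,b)+O(\epsilon^{5/3}),\qquad
\cE=\max_{\sigma=\pm1}
E\Big(2(\kappa-\sigma b),\,\frac23(\kappa+\sigma b)\Big)>0 .
\end{equation}
In ordinary units $\kappa=1/q_0R$ and $b=2\pi|H_z|/\phi_0q_0^2$. The function
$\cE$ contains no other parameter.

The transition line therefore moves into the normal region of the bulk phase
diagram. To leading order its displacement is
\begin{equation}\label{shift}
\delta h_c=\frac{\gamma\,\cE}{\partial_hG_0}\quad\text{at fixed }T,\qquad
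\delta T_c=\frac{\gamma\,\cE}{\partial_TG_0}\quad\text{at fixed }h ,
\end{equation}
where the nonzero derivatives are taken on the bulk line.

The Cauchy-Schwarz inequality is saturated by $c_j\propto a_j/(d_j^2+E)$, so
the unstable mode is $u\propto\im v_A$ to leading order. It occupies a layer
of width $\epsilon^{-1/3}/q_0$ along the edge. The restriction on $\mu$ fixes
its vorticity:
\begin{equation}\label{vort}
L+\phi_R=\sigma q_0R\,\big[1+O(\epsilon^{2/3})\big].
\end{equation}

\subsection{Edge state in a parallel magnetic field.}

Let $-\alpha_n$ be the zeros of $\Ai'$, so that
$\alpha_n=1.0188,\ 3.2482,\ 4.8201,\dots$ For $F>0$ the measure $\varrho_F$
consists of the points $F^{2/3}\alpha_n$ with weights $F^{1/3}/\alpha_n$.
Equation (\ref{Edef}) becomes
\begin{equation}\label{series}
E=F^{4/3}e,\qquad
\max_\zeta\sum_{n\ge1}\frac1{\alpha_n[(\alpha_n-\zeta)^2+e]}=\frac FW .
\end{equation}

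For $b=0$ we have $F=2\kappa$ and $F/W=3$. The first term alone proves that
$e>1/3\alpha_1$, which gives $\cE>0.82\,\kappa^{4/3}$. The maximum lies very
close to $\zeta=\alpha_1$, where the other terms add up to about $0.09$. This
gives $e\approx0.338$, and
\begin{equation}\label{par}
\cE(\kappa,0)\approx0.85\,(q_0R)^{-4/3},\qquad
|L|=q_0R+O\big((q_0R)^{1/3}\big).
\end{equation}

Every sufficiently large disc thus becomes superconducting above the bulk
FFLO field, through a whispering-gallery mode with giant spontaneous
vorticity. The two signs of $L$ are degenerate. In the model leading to
Eq.~(\ref{old}), by contrast, $L$ is chosen by whichever zero of a Bessel
function derivative happens to lie closest to $q_0R$.

\subsection{Edge state in a tilted magnetic field. Enhancement by the
perpendicular component.}

Multiplying the second of Eqs.~(\ref{series}) by $e$ shows that
$E=WF^{1/3}\eta(W/F)$, where $\eta$ is an increasing function. For
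$0<b<\kappa$ the branch $\sigma=-1$ is therefore smaller than the branch
$\sigma=+1$ by at least the factor $[(\kappa-b)/(\kappa+b)]^{2/3}$. For
$b\ge\kappa$ it does not bind at all. Thus $\cE=E(F_+,W_+)$, and $H_z$ selects
the sense of circulation in Eq.~(\ref{vort}). The monotonicity of $\eta$ also
gives
\begin{equation}\label{cusp}
\cE(\kappa,b)\ge\Big(1+\frac b\kappa\Big)\Big(1-\frac b\kappa\Big)^{1/3}
\cE(\kappa,0),\qquad \frac b\kappa=\frac{2\phi_R}{q_0R}<1 .
\end{equation}
The function $\cE$ has a cusp at $H_z=0$ and rises linearly in $|H_z|$.

At $b=\kappa$ the slope $F$ vanishes and $v_A(0)=(\mu-i\sqrt E)^{-1/2}$. The
largest imaginary part of this expression is $(3/4)^{3/4}E^{-1/4}$. Hence
$E=\frac34W^{4/3}$ and
\begin{equation}\label{match}
\cE(\kappa,\kappa)=(4/3)^{1/3}\kappa^{4/3}\approx1.10\,\kappa^{4/3}.
\end{equation}

For $b>\kappa$ the slope is negative, and the decaying solution of
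Eq.~(\ref{airy}) gives
$$
v_A(0)=|F|^{-1/3}e^{i\pi/3}\mathcal F(w),\qquad
\mathcal F=-\frac{\Ai}{\Ai'},\qquad
w=e^{-i\pi/3}\,\frac{-\mu+i\sqrt E}{|F|^{2/3}} .
$$
The derivative of $\im v_A(0)$ with respect to $-\mu$ has the sign of
$\im\mathcal F'(w)$. This harmonic function vanishes on the positive real axis
and tends to zero at infinity in the sector $0\le\arg w\le2\pi/3$. On the ray
$w=se^{2\pi i/3}$ the Wronskian of the Airy functions gives
$$
\im\big(e^{i\pi/3}\mathcal F\big)=\frac1{\pi[\Ai'(s)^2+\Bi'(s)^2]} .
$$
This decreases with $s$, so $\im\mathcal F'\ge0$ on the ray. By the maximum
principle $\im\mathcal F'>0$ inside the sector, and by conjugation it is
negative in the mirror sector.

The maximum over $\mu$ therefore lies exactly at real $w$, where
$\sqrt E=\frac{\sqrt3}2|F|^{2/3}w$. Equation (\ref{Edef}) reduces to
$|F|w=W\mathcal F(w)$, that is,
\begin{equation}\label{closed}
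\cE=\frac34\big[2(b-\kappa)\big]^{4/3}w^2,\qquad
3(b-\kappa)\,w\,\Ai'(w)+(b+\kappa)\,\Ai(w)=0,\qquad w>0 .
\end{equation}

Our estimates are uniform in $b/\kappa$, so we may let $\kappa\to0$, which
corresponds to a straight edge. The root is then $w\approx0.366$, and
\begin{equation}\label{flat}
\cE(0,b)\approx0.25\,\Big(\frac{2\pi|H_z|}{\phi_0q_0^2}\Big)^{4/3}.
\end{equation}
This replaces the field-independent critical temperature of Ref.~\cite{ST}.
At a fixed Zeeman energy, a weak orbital field raises the transition above its
zero-field bulk value.

\section{FFLO state in a small disc at zero temperature}

The estimates of Section IV are not uniform as $T\to0$, because the range
$\xi$ of the kernel diverges. We treat this limit variationally, for $H_z=0$
and in ordinary units. With $\Delta_0$ the zero-temperature gap,
Eq.~(\ref{form}) becomes
$$
g(\nu)=\ln\frac{2h}{\Delta_0}
+\frac12\ln\Big|1-\frac{v_F^2\nu^2}{4h^2}\Big| .
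$$
The bulk instability ends at $h=\Delta_0$, which corresponds to $\sqrt2H_p$.

Take the single vortex $\Psi\propto re^{i\theta}$. Along a trajectory making
an angle $\varphi$ with the edge, $re^{i\theta}$ interpolates linearly between
the points $Re^{2in\varphi}$, which are a length $2R\sin\varphi$ apart. Its
Fourier components have wave numbers $\nu=y/(R\sin\varphi)$ and amplitudes
$Rs(y)$, where
$$
y=\varphi+\pi n,\qquad s(y)=\sin^2y/y^2 .
$$
The trajectories have weight $(2/\pi)\sin^2\varphi\,d\varphi$, and the mean of
$r^2$ is $R^2/2$. In the normalized state we therefore have exactly
$\nu^2=1/R^2s(y)$, with $y>0$ distributed according to
$$
p(y)=\frac8\pi\,\frac{\sin^6y}{y^4}.
$$
Choose $R=v_F/(2h\sin1)$ and put $s_0=\sin^21$. Denoting averages with $p$ by
a bar, we get
\begin{equation}\label{zero}
\Lambda\le\ln\frac{2h}{\Delta_0}+\frac12\,\overline{\ln(1/s)}
+\frac12\,\overline{\ln|s-s_0|}.
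\end{equation}

The standard integrals of $\sin^{2n+2}y/y^{2n}$ show that the measure
$p\,dy/s$ has moments $2,\ 1,\ 2/3,\ 35/72$ of orders $0$ to $3$ in $s$. Masses
$8/7$ at $s=3/4$ and $6/7$ at $s=1/6$ have the same moments. The function
$-s\ln s$ has a negative fourth derivative, so it lies below the cubic tangent
to it at these two points. Consequently
\begin{equation}\label{b1}
\overline{\ln(1/s)}\le\tfrac67\ln\tfrac43+\tfrac17\ln6<0.503 .
\end{equation}

The largest value of $|s'(y)|$ is $0.540$, attained near $y=1.30$. Thus
$|s-s_0|\le\min(s_0,\,0.55|y-1|)$, which implies
$$
\overline{\ln|s-s_0|}\le\ln s_0
-\int_0^1[p(1+x)+p(1-x)]\ln\frac{s_0}{0.55x}\,dx .
$$
The function $(x^2-\sin^2x)/x^4$ decreases on $[0,1]$. This gives
$s_0-\sin^2x\ge s_0(1-x^2)(1-x^2\cot^21)$ there. The inequality of the
arithmetic and geometric means now yields
$$
p(1+x)+p(1-x)\ge\frac{16}{\pi}\frac{(s_0-\sin^2x)^3}{(1-x^2)^2}
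\ge\frac{16s_0^3}{\pi}B(x),\qquad B=(1-x^2)(1-x^2\cot^21)^3 .
$$
Integrating the polynomial term by term gives $\int_0^1B\,dx=0.5287$ and
$\int_0^1B\ln(1/x)\,dx=0.8104$. Also $16s_0^3/\pi=1.8080$, $\ln s_0=-0.3452$
and $\ln(s_0/0.55)=0.2526$. Hence
\begin{equation}\label{b2}
\overline{\ln|s-s_0|}<-2.051 .
\end{equation}

Equations (\ref{zero})--(\ref{b2}) give $\Lambda<\ln(2h/\Delta_0)-0.774$,
which is negative at $h=1.08\Delta_0$. A disc of radius
$R\approx0.55\,v_F/\Delta_0$ is therefore superconducting at
\begin{equation}\label{Tzero}
H=1.08\sqrt2\,H_p\approx1.53\,H_p .
\end{equation}
This is a lower bound on its critical field, and we have not optimized it.

\section{Conclusions}

The bulk FFLO line is not an upper limit for a clean confined superconductor,
even in the quasiclassical approximation. We have established the following
properties of a disc:
(i) the fourth-order GL theory must be supplemented by the edge condition
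(\ref{bc}), and its exact transition line is given by Eq.~(\ref{exact});
(ii) near $T^*$ the largest FFLO shift of the critical temperature lies
between $1.19$ and $1.5$ times its bulk value, and the bulk value is exceeded
for all $q_0R\ge3.6$;
(iii) at any nonzero temperature in the FFLO regime the transition line of a
large disc obeys Eq.~(\ref{main}), with an excess proportional to $R^{-4/3}$
in a parallel field;
(iv) the state that nucleates is confined to the edge and has vorticity close
to $\pm q_0R-\phi_R$;
(v) a weak perpendicular field increases the excess, linearly in a disc and as
$|H_z|^{4/3}$ at a straight edge;
(vi) at $T=0$ the limit $\sqrt2H_p$ can be exceeded by at least $8\%$.

These results concern the linear instability of a clean isotropic mean-field
system with a specular edge. We have not treated harmonic traps or the
nonlinear state below the transition. The surface energy of Ref.~\cite{SB} is
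also attractive and is absent from our model. Apart from factors depending on
the coupling and the cutoff, it is of order $1/k_F$ in the units of
Eq.~(\ref{form}). The curvature term is of order $\xi^2/R$, so we expect it to
dominate for $R\ll k_F\xi^2$, which covers mesoscopic samples with
$k_F\xi\gg1$.

Curvature is also known to raise the surface critical field of an ordinary
superconductor \cite{BS}. In that case it corrects a surface state that
already exists at a straight edge. In the FFLO regime the curvature itself
creates the surface state, without any orbital field.

\begin{thebibliography}{99}

\bibitem{FFLO} P.~Fulde and R.~A.~Ferrell, Phys. Rev. \textbf{135}, A550
(1964); A.~I.~Larkin and Yu.~N.~Ovchinnikov, Sov. Phys. JETP \textbf{20}, 762
(1965).

\bibitem{bulk} L.~N.~Bulaevskii, Sov. Phys. JETP \textbf{38}, 634 (1974);
H.~Shimahara, Phys. Rev. B \textbf{50}, 12760 (1994); H.~Burkhardt and
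D.~Rainer, Ann. Phys. (Leipzig) \textbf{3}, 181 (1994).

\bibitem{BK} A.~I.~Buzdin and M.~L.~Kuli\'c, J. Low Temp. Phys. \textbf{54},
203 (1984).

\bibitem{SMB} A.~V.~Samokhvalov, A.~S.~Mel'nikov, and A.~I.~Buzdin, Phys.
Rev. B \textbf{82}, 174514 (2010); arXiv:1009.0349.

\bibitem{BKach} A.~I.~Buzdin and H.~Kachkachi, Phys. Lett. A \textbf{225},
341 (1997).

\bibitem{ST} K.~V.~Samokhin and B.~P.~Truong, arXiv:1807.05261.

\bibitem{lattice} A.~Ptok and D.~Crivelli, Commun. Comput. Phys. \textbf{21},
748 (2017); T.~Kim, C.-C.~Chien, and S.-Z.~Lin, Phys. Rev. B \textbf{99},
054509 (2019).

\bibitem{PV} V.~D.~Plastovets and D.~Yu.~Vodolazov, arXiv:2003.09190.

\bibitem{HC} Y.~He and C.-C.~Chien, arXiv:2605.14985.

\bibitem{Barkman} M.~Barkman, A.~Samoilenka, and E.~Babaev, Phys. Rev. Lett.
\textbf{122}, 165302 (2019); arXiv:1811.09590.

\bibitem{faces} A.~Samoilenka, M.~Barkman, A.~Benfenati, and E.~Babaev,
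arXiv:1905.03774.

\bibitem{SB} A.~Samoilenka and E.~Babaev, arXiv:2011.09519.

\bibitem{Eil} G.~Eilenberger, Z. Phys. \textbf{214}, 195 (1968).

\bibitem{LU} G.~L\"uders and K.-D.~Usadel, \textit{The Method of the
Correlation Function in Superconductivity Theory} (Springer, Berlin, 1971).

\bibitem{HM} M.~Houzet and V.~P.~Mineev, arXiv:cond-mat/0703104.

\bibitem{Reilly} R.~C.~Reilly, Indiana Univ. Math. J. \textbf{26}, 459
(1977).

\bibitem{BS} A.~Bernoff and P.~Sternberg, J. Math. Phys. \textbf{39}, 1272
(1998).

\end{thebibliography}

\end{document}
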